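\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{procedure}[theorem]{Procedure}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Average four-genus of an alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader, Kjuchukova, Lewark, Misev, and Ray showed that the average ratio of smooth 4-genus to Seifert genus tends to zero for 2-bridge knots, and they predicted the same behavior for larger classes. We prove it for the class of all prime alternating links, counted up to isotopy and oriented at random. Almost every such link with crossing number $c$ has genus at least a constant times $c$ and smooth 4-genus $o(c)$. The upper bound comes from a general condition on the local statistics of a link diagram that forces its 4-genus to be small.
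\end{abstract}
\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link with $|L|$ components. A Seifert surface for $L$ can be pushed into the 4-ball, where $L$ may also bound much simpler surfaces. Two invariants measure the difference.

\begin{definition}
The \emph{genus} $g(L)$ is the least genus of a compact, connected, oriented surface in $S^3$ with boundary $L$. The \emph{4-genus} $g_4(L)$ is the least genus of such a surface smoothly and properly embedded in $B^4$.
\end{definition}

For an alternating link, Murasugi \cite{Mu} and Crowell \cite{Cr} showed that Seifert's algorithm on an alternating diagram realizes $g(L)$. No comparable description of $g_4(L)$ is known. The two invariants agree for strongly quasipositive knots \cite{Ru}, while the sum of an alternating knot with its reversed mirror image has 4-genus zero.

Our first theorem shows that this cancellation survives, up to lower order, when a diagram resembles its reversed mirror image only statistically. A \emph{local function} $f$ assigns a number to each half-edge of an oriented diagram, depending only on the part of the diagram within a fixed distance (see Section~\ref{S:local}). Write $\av{f}_D$ for its average over the half-edges of $D$. Let $D^*$ be the diagram obtained by changing every crossing of $D$ and reversing every component.

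\begin{theorem}\label{T:cancel}
Let $D_i$ be connected oriented diagrams of links $L_i$, with $c_i\to\infty$ crossings. If $\av{f}_{D_i}-\av{f}_{D_i^*}\to0$ for every local function $f$, then $g_4(L_i)/c_i\to0$.
\end{theorem}

Much is known about the typical genera of 2-bridge knots with crossing number $c$. The average genus was found by Suzuki and Tran \cite{SuT} and by Cohen and Lowrance \cite{CL}, and the average crosscap number by Cohen, Kindred, Lowrance, Shanahan, and Van Cott \cite{CKLSV}. Both grow linearly in $c$. In contrast, Baader, Kjuchukova, Lewark, Misev, and Ray \cite{BKLMR} proved that the average of $g_4/g$ tends to zero when these knots are ordered by the size of their even 4-plat diagrams. Cohen, Lowrance, Madras, and Raanes \cite{CLMR} proved this for the crossing number, and bounded the average 4-genus by $9.75c/\log c$. Baker et al.\ \cite{BCD} recently proved a central limit theorem for the signature.

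Baader et al.\ proposed extending their theorem to other natural classes, naming alternating knots and all knots, and expected the same answer \cite[Section 1]{BKLMR}. We settle the problem for alternating links. Let $\cL_c$ be the set of isotopy classes of unoriented, nonsplit, prime alternating links with crossing number $c$.

\begin{theorem}\label{T:main}
Choose $L$ uniformly from $\cL_c$, and choose $o$ uniformly from its $2^{|L|}$ orientations. There is a constant $\kappa>0$ such that, for every $\varepsilon>0$,
\[
\lim_{c\to\infty}\PP\big(g_4(L,o)\le\varepsilon c\ \text{ and }\ g(L,o)\ge\kappa c\big)=1.
\]
In particular, with the convention $0/0=0$,
\[
\lim_{c\to\infty}\frac1{|\cL_c|}\sum_{L\in\cL_c}\frac1{2^{|L|}}\sum_o\frac{g_4(L,o)}{g(L,o)}=0.
\]
\end{theorem}

Identifying mirror images changes each count by a factor of at most two, so it does not affect the theorem. Knots form a vanishing proportion of $\cL_c$. Thus Theorem~\ref{T:main} does not decide the question for one-component alternating links alone, and that case remains open.

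The idea of cancelling pieces against their mirror images is due to \cite{BKLMR}, where the pieces are the summands obtained by cutting a 4-plat. We cut along planar separators instead. The pieces are then tangles with many strings, and two of them cancel only if the orientations of all their strings match. Those orientations depend on how the strings are joined far away, which is the main difficulty. We show that a long strand can be reversed near a given crossing, with almost no change in probability, by reconnecting it at distant crossings.

Section~\ref{S:back} collects the facts we need about tangles and planar maps. Section~\ref{S:cancel} proves Theorem~\ref{T:cancel}. In Section~\ref{S:typical} we describe a typical unoriented link in $\cL_c$ and bound its genus from below. In Section~\ref{S:orient} we treat orientations and complete the proof of Theorem~\ref{T:main}.

\section{Background}\label{S:back}

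This section reviews the decomposition and enumeration of alternating diagrams, and then local limits of planar maps.

\subsection{Shadows, tangles, and polyhedra}

A \emph{shadow} is a connected 4-valent graph embedded in $S^2$, up to orientation-preserving homeomorphism. A \emph{dart} is a half-edge. A shadow is \emph{rooted} if one dart is distinguished, and \emph{shaded} if its faces have a checkerboard coloring. A shaded shadow determines an alternating diagram, and exchanging the colors changes every crossing.

For a set $A$ of vertices, let $\partial A$ be the number of edges leaving $A$. This number is even, and
\begin{equation}\label{E:sub}
\partial(A\cup A')+\partial(A\cap A')\le\partial A+\partial A'.
\end{equation}
A shadow is \emph{prime} if $\partial A\ge4$ for every nonempty proper subset $A$. A prime shadow with $m\ge6$ vertices is a \emph{polyhedron} if $\partial A\ge6$ whenever $2\le|A|\le m-2$. Taking Tait graphs identifies shaded shadows with planar maps. Prime shadows correspond to nonseparable maps, and polyhedra to 3-connected maps. A \emph{ring} is the usual shadow of a $(2,m)$ torus link.

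A \emph{tangle} is a 4-valent graph in a disk, with four \emph{legs} running from vertices to four fixed boundary points, such that $\partial A\ge4$ for every nonempty $A$, legs included. Its size $|X|$ is its number of vertices. Its two strings pair the legs in one of three ways. If $X=(X_v)$ assigns a tangle to each vertex of a shadow $H$, then $H[X]$ denotes the result of substituting $X_v$ for $v$. A shading of $H$ extends to $H[X]$.

\begin{lemma}\label{L:center}
For $c\ge3$, every link in $\cL_c$ has a diagram $H[X]$ with $c$ crossings, where $H$ is a shaded polyhedron or ring and each $|X_v|\le c/2$.
\end{lemma}

\begin{proof}
A reduced alternating diagram has $c$ crossings \cite{Th} and a prime shadow \cite{Me}. Its Tait graph decomposes along a tree into 3-connected graphs, cycles, and bonds \cite{T3}. Take for $H$ the shadow of a node at which no branch contains more than half of the crossings.
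\end{proof}

An \emph{insertion} is either trivial or is a rooted shadow cut open along its root edge. To \emph{decorate} $H$, substitute a tangle for each vertex and then splice an insertion into each edge of the result.

We also apply this to infinite local limits of polyhedra. In such a limit, $\partial A\ge4$ for every finite nonempty $A$, with equality only if $|A|=1$. Call a vertex set \emph{small} if it is finite and has fewer than $m-1$ elements, where $m\le\infty$ is the number of vertices of $H$.

\begin{lemma}\label{L:recognize}
Decorate a polyhedron $H$, or a local limit of polyhedra, by small tangles and insertions. The nontrivial insertions are the maximal small sets with $\partial A=2$. After they are removed, the tangles are the maximal small sets with $\partial A=4$.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty small set in $H[X]$. By \eqref{E:sub}, adding to $A$ a tangle that it meets does not increase $\partial A$. Adding all such tangles shows that $\partial A\ge4$, with equality only if $A$ lies in one tangle.

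Splicing in insertions cannot reduce the size of a cut. So a small set with $\partial A=2$ in the decorated shadow contains no vertex of $H[X]$. Each insertion that it meets contributes at least two to $\partial A$, so it lies in one insertion.
\end{proof}

\subsection{Enumeration}

Throughout, $C$ denotes a positive constant whose value may change.

\begin{theorem}[Tutte \cite{T1,T2}, Richmond--Wormald \cite{RW}]\label{T:Tutte}~
\begin{itemize}
\item[(a)] Take $v$ labeled vertices with $2p_1,\dots,2p_v$ labeled, cyclically ordered darts, and let $e=\sum p_i$. The number of pairings of the darts that give a connected map on $S^2$ is
\[
\frac{(e-1)!}{(e-v+2)!}\prod_{i=1}^v\frac{(2p_i)!}{p_i!\,(p_i-1)!}.
\]
\item[(b)] The sum of $12^{-|Y|}$ over all insertions $Y$ is $4/3$, and the sum of $(4/27)^{|X|}$ over all tangles $X$ is $1/4$. In each sum, the terms with $k$ vertices contribute $O(k^{-5/2})$.
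\item[(c)] The number of rooted shaded polyhedra with $m$ vertices is $q_m\sim C4^mm^{-5/2}$. The number of unrooted ones is $O(4^mm^{-7/2})$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sundberg--Thistlethwaite \cite{ST}; see also \cite{ZZ}]\label{T:ST}
Let $t_k$ be the number of flype classes of tangles of size $k$, and let $\rho=(\sqrt{21001}-101)/270$. Then $t_k\sim Ck^{-5/2}\rho^{-k}$ and $\sum_kt_k\rho^k=1/4$. Moreover, $|\cL_c|$ is at least a positive constant times $c^{-7/2}\rho^{-c}$ for large $c$.
\end{theorem}

Define a random tangle by choosing each flype class of size $k$ with probability $4\rho^k$, and then a uniform member of that class. Its law $\nu$ is invariant under rotation of the disk, and its size has finite mean $\mu$. Let $S_m$ be the total size of the first $m$ terms of an independent sequence of such tangles. Since $S_m$ is strictly increasing,
\begin{equation}\label{E:renewal}
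\textstyle\sum_m\PP(S_m=c)\le1.
\end{equation}

\subsection{Local limits}\label{S:local}

The \emph{$r$-ball} at a dart $d$ consists of the vertices within distance $r$ of the vertex of $d$, with their cyclically ordered darts, and the edges having an end at distance less than $r$. Its unpaired darts are its \emph{legs}. The ball also records any shading, crossings, orientations, or labels that are present.

A \emph{local function} is a bounded function of the isomorphism type of the rooted $r$-ball, for some $r$. Finite shadows $M_i$ \emph{converge} to a random rooted shadow $\mathcal M$ if $\av f_{M_i}\to\EE f(\mathcal M)$ for every local $f$. For shaded shadows this is weak convergence in a compact space of laws, and we fix a metric for it.

Krikun \cite{Kr} proved that uniform rooted quadrangulations converge locally in law to the uniform infinite planar quadrangulation, which is locally finite and has one end. Let $\cG$ be its dual, shaded by a fair coin. Then $\cG$ is an infinite shadow with finite faces.

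A \emph{peeling exploration} of $\cG$ starts at the root. At each step it selects a leg of the explored part, using only that part and independent randomness, and reveals the edge containing this leg. Either the edge leads to a new vertex, or it ends at another leg. In the second case the finite region that it encloses is also revealed.

\begin{theorem}[Curien--Le Gall \cite{CLG}; see \cite{CM} for this form of peeling]\label{T:peel}
Every peeling exploration almost surely reveals all of $\cG$.
\end{theorem}

\section{A procedure to bound the 4-genus of a link}\label{S:cancel}

To prove Theorem~\ref{T:cancel}, we cut a diagram into bounded pieces by a local rule, so that mirror-image pieces occur about equally often. Rules of this kind are used in property testing \cite{BSS,HKNO}.

Fix $\delta>0$. By Lipton and Tarjan \cite{LT}, there is an $r$ such that every planar graph $G$ of maximum degree at most four can be cut into components with at most $r$ vertices by deleting at most $\delta|V(G)|/4$ edges. Call a connected vertex set $A$ of $G$ a \emph{candidate} if $|A|\le r$ and at most $\delta|A|$ edges of $G$ leave it. Counting the ends of the deleted edges shows that at least half of the vertices of $G$ lie in candidates.

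\begin{procedure}\label{Proc}
Start with the shadow of a $c$-crossing diagram $D$.
\begin{itemize}
\item[(1)] Activate each candidate of the current graph independently with probability $1/2$.
\item[(2)] Make a piece of each active candidate that is disjoint from all other active candidates, and delete it from the graph.
\item[(3)] After $t$ rounds of (1) and (2), make a piece of each remaining vertex.
\end{itemize}
\end{procedure}

A candidate meets boundedly many others, so each round deletes a fixed positive fraction of the vertices in expectation. Choose $t=t(\delta)$ so that the expected number of remaining vertices is at most $\delta c$. With probability at least $1/2$, at most $2\delta c$ remain, and then at most $9\delta c$ edges join different pieces.

\begin{proof}[Proof of Theorem~\ref{T:cancel}]
Apply Procedure~\ref{Proc} to $D=D_i$. The \emph{type} $P$ of a piece records its induced subgraph, legs, cyclic orders, crossings, and orientations. There are finitely many types, and $*$ acts on them. Let $Z_P$ be the number of pieces of type $P$.

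The piece containing a vertex depends only on the diagram and the coins within a bounded distance. Hence $Z_P$ has variance $O(c)$, and $\EE Z_P=c\av{f_P}_D$ for a local function $f_P$. The procedure ignores crossings and orientations, so $\EE Z_{P^*}=c\av{f_P}_{D^*}$. By hypothesis, $(Z_P-Z_{P^*})/c\to0$ in probability. We may therefore fix an outcome in which at most $9\delta c$ edges are cut, and all but $o(c)$ pieces are matched in pairs of types $P$ and $P^*$.

Take disjoint regular neighborhoods of the pieces in $S^2$. Each boundary circle has algebraic intersection zero with $D$. If it meets $D$, then two consecutive intersection points have opposite signs, and an oriented saddle move along the arc between them removes both. Remove all intersection points in this way, making corresponding choices for matched pieces. This takes at most $9\delta c$ saddles. The result is a split union of unknots and one link for each piece.

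Matched pieces give a link $J$ and its reversed mirror image. Their split union bounds the annuli $J\times[0,1]$ in $B^3\times[0,1]$. The unmatched pieces have $o(c)$ crossings in all, so they bound Seifert surfaces of total genus $o(c)$. Each saddle raises the total genus by at most one, and tubing distinct components of a surface together does not change it. Thus $g_4(L_i)\le9\delta c_i+o(c_i)$, and $\delta$ was arbitrary.
\end{proof}

\section{The structure of a typical alternating link}\label{S:typical}

Here we replace the uniform distribution on $\cL_c$ by a large polyhedron filled with independent tangles.

\subsection{Overview}

We first identify the local limit of polyhedra. Addario-Berry \cite{AB} proved that a limit exists, and Stufler \cite{St} developed the method of passing local convergence from a map to its core. We need a quantitative version, together with the relation to $\cG$.

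\begin{prop}\label{P:limit}
There are a random infinite rooted shaded shadow $\cH$ and numbers $\delta_m\to0$ with the following properties.
\begin{itemize}
\item[(a)] For large $m$, all but at most $4^mm^{-4}$ rooted shaded polyhedra with $m$ vertices are within distance $\delta_m$ of $\cH$. We call these \emph{typical}.
\item[(b)] Decorate $\cH$ independently, choosing each tangle $X$ with probability $4(4/27)^{|X|}$ and each insertion $Y$ with probability $\frac34 12^{-|Y|}$. The result has the law of $\cG$ conditioned on an event of positive probability.
\item[(c)] The faces of $\cH$ are finite, and its law is invariant under exchanging the colors.
\end{itemize}
\end{prop}

Consider a sequence of pairs $(H,c)$, where $H$ is a shaded polyhedron with $m$ vertices. Call it \emph{admissible} if
\[
H\to\cH,\qquad c/m\to\mu,\qquad\PP(S_m=c)\ge c^{-2}.
\]
For each pair, choose tangles $X_v$ independently from $\nu$ and condition on $\sum_v|X_v|=c$. Orient the components of $H[X]$ by independent fair coins, and call the resulting link $L$.

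\begin{theorem}\label{T:model}
There is a $\kappa>0$ such that, along every admissible sequence,
\begin{itemize}
\item[(a)] $\PP(g(L)\ge\kappa c)\to1$, and
\item[(b)] $g_4(L)/c\to0$ in probability.
\end{itemize}
\end{theorem}

The rest of this section proves Proposition~\ref{P:limit}, deduces Theorem~\ref{T:main} from Theorem~\ref{T:model}, and proves part (a). Part (b) is proved in Section~\ref{S:orient}.

We will use the following observation several times. Let $\varphi$ be a local function of $H$ with independent, identically distributed vertex labels that include the $X_v$. Changing one label changes $\av\varphi_H$ by $O(1/m)$. By the bounded differences inequality, deviations of fixed size have exponentially small probability, and this remains true after conditioning on an event of probability at least $c^{-2}$. Hence, along an admissible sequence,
\begin{equation}\label{E:LLN}
\av\varphi_H\to\EE\varphi(\cH)\quad\text{in probability},
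\end{equation}
where the labels on $\cH$ are independent.

\subsection{The limit of polyhedra}

\begin{lemma}\label{L:conc}
Let $M$ be a uniform rooted shaded shadow with $N$ vertices. For all $\delta>0$ and $k\ge1$, the probability that $M$ has distance more than $\delta$ from $\cG$ is $O(N^{-k})$.
\end{lemma}

\begin{proof}
A \emph{patch} $P$ is a finite, connected, rooted, shaded plane graph whose $s$ vertices are 4-valent, counting $2p\ge2$ legs that all lie in one face. Let $n_P$ be the number of darts of $M$ at which a copy of $P$ is rooted. Legs of a copy may be joined to each other in $M$. Put
\[
\pi=\frac{2^{p-3}}{12^s}\cdot\frac{(2p)!}{p!\,(p-1)!},\qquad U=n_P-4N\pi.
\]
We claim that $\EE U^{2k}=O(N^k)$.

Give each copy of $P$ weight $1$ and each dart weight $-\pi$, so that $U$ is the total weight. Let $W$ be the sum, over ordered $2k$-tuples of vertex-disjoint such objects, of the product of their weights. Expand the disjointness condition by inclusion--exclusion over graphs on $\{1,\dots,2k\}$. Each term factors over the components of its graph. An isolated point contributes $U$, and any other component contributes $O(N)$. Thus
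\[
W=U^{2k}+\sum_{i\le2k-2}O(N^{k-i/2})\,U^i\ \ge\ \tfrac12U^{2k}-CN^k.
\]

To compute $\EE W$ we may label the vertices and darts of $M$. Contract each copy of $P$ in a tuple to a $2p$-valent vertex and apply Theorem~\ref{T:Tutte}(a). Prescribing the shading at a contracted vertex costs exactly a factor $1/2$, since a cyclic relabeling of its darts exchanges the two cases. Writing $(x)_n$ for a falling factorial, we obtain
\[
\EE W=(4N\pi)^{2k}\sum_{j=0}^{2k}(-1)^j\binom{2k}jQ(j),
\]
where
\[
Q(j)=\frac{(N)_{2k+j(s-1)}}{N^{2k+j(s-1)}}\cdot\frac{(N+2)_{j(s-p+1)}}{N^{j(s-p+1)}}\cdot\frac{(2N)^{j(2s-p)}}{(2N-1)_{j(2s-p)}}.
\]
For $t\ge1$, the coefficient of $N^{-t}$ in $\log Q(j)$ is a polynomial in $j$ of degree at most $t+1$. So the coefficient of $N^{-t}$ in $Q(j)$ has degree at most $2t$. The alternating sum annihilates the terms with $t<k$, which gives $\EE W=O(N^k)$ and proves the claim.

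It follows that $\PP(|n_P/4N-\pi|>\eta)=O(N^{-k})$ for each $\eta>0$, and that $\pi$ is the probability that $\cG$ contains $P$ at its root.

Now let $f$ depend on the $r$-ball. Since $\cG$ has one end, filling in the finite regions outside its $r$-ball gives a patch. Choose finitely many such patches with total probability at least $1-\eta$. Each determines $f$, and for large $N$ no two occur at the same dart of $M$. Their frequencies therefore determine $\av f_M$ up to $O(\eta)$. Distance at most $\delta$ is ensured by finitely many such estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:limit}]
Decorate a rooted shaded polyhedron $H$ with the probabilities in (b). These laws have finite mean size by Theorem~\ref{T:Tutte}(b). An outcome with $N_1$ vertices in its tangles and $N$ vertices in all has probability
\[
4^m(4/27)^{N_1}(3/4)^{2N_1}12^{-(N-N_1)}=4^m12^{-N}.
\]
With probability tending to one, all tangles and insertions are small. In that case, given $m$, the resulting rooted shadow determines $H$ and the outcome, by Lemma~\ref{L:recognize}.

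Call $H$ \emph{$\delta$-bad} if its decoration has distance more than $\delta$ from $\cG$ with probability at least $1/2$. There are $O(12^N)$ rooted shaded shadows with $N$ vertices. By Lemma~\ref{L:conc}, the number of $\delta$-bad $H$ is at most
\[
3\sum_{N\ge m}4^m12^{-N}\cdot O(12^NN^{-6})=O(4^mm^{-5}).
\]
Letting $\delta$ tend to zero slowly with $m$, we discard at most $4^mm^{-4}$ polyhedra.

Let $\cH'$ be any subsequential limit of the others. By the law of large numbers, their decorations converge in probability to a deterministic law, which must be that of $\cG$. The legs of the tangles make up a positive fraction of all darts, because the mean sizes are finite. Conditioning the root to be such a leg gives the decoration of $\cH'$.

By Lemma~\ref{L:recognize}, both this event and $\cH'$ can be read off from $\cG$, by a rule that ignores the colors. So the law of $\cH'$ does not depend on the subsequence. Calling it $\cH$, we obtain (a) by compactness, and (b) and (c) from this description.
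\end{proof}

\subsection{Reduction to large polyhedra}

The next argument shows that one large polyhedron dominates the count of links; compare Kunz-Jacques and Schaeffer \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Theorem~\ref{T:model}]
Fix $\varepsilon>0$. Let $b(L)$ be the fraction of orientations of $L$ for which $g_4>\varepsilon c$ or $g<\kappa c$. The link type of $H[X]$ depends only on the flype classes of the tangles, and each choice of classes with total size $c$ has probability $4^m\rho^c$. Lemma~\ref{L:center} gives
\begin{equation}\label{E:count}
\rho^c\sum_{L\in\cL_c}b(L)\le\sum_m4^{-m}\sum_H\EE\big[b(H[X]);\ S_m=c,\ \max_v|X_v|\le c/2\big].
\end{equation}
Here $H$ runs over the $O(4^mm^{-7/2})$ unrooted shaded polyhedra and rings with $m$ vertices. By Theorem~\ref{T:ST}, it suffices to show that the right side is $o(c^{-7/2})$.

First let $m\le c/(40\mu)$. Truncating the sizes at $c$ and using Chebyshev's inequality gives $\PP(S_m\ge c/20)\le Cmc^{-3/2}$. If some tangle has size in $(c/20,c/2]$ and $S_m=c$, then the others have total size at least $c/2$ and determine its size. This has probability at most
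\[
m\cdot Cc^{-5/2}\cdot Cmc^{-3/2}=O(m^2c^{-4}).
\]
If instead all sizes are at most $c/20$ and $S_m=c$, we can greedily cut off ten successive blocks of total size at least $c/20$. This has probability at most $(Cmc^{-3/2})^{10}=O(m^2c^{-4})$. These values of $m$ therefore contribute $O(c^{-4}\sum_mm^{-3/2})=O(c^{-4})$ to \eqref{E:count}.

Now let $m>c/(40\mu)$. By Proposition~\ref{P:limit}(a) and \eqref{E:renewal}, rings and atypical polyhedra contribute $O(c^{-4})$. Typical polyhedra contribute at most
\[
Cc^{-7/2}\sum_m\PP(S_m=c)\max_{H\text{ typical}}\EE\big[b(H[X])\mid S_m=c\big].
\]
By the weak law of large numbers, there are $\eta_c\to0$ such that the terms with $|\mu m-c|>\eta_cc$ add up to $o(1)$. The terms with $\PP(S_m=c)<c^{-2}$ add up to at most $1/c$. Every sequence drawn from the remaining pairs $(H,c)$ is admissible, so their conditional expectations tend to zero uniformly by Theorem~\ref{T:model}. By \eqref{E:renewal}, the whole sum is $o(1)$.

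This proves the first assertion. The second follows because $0\le g_4/g\le1$.
\end{proof}

\subsection{The lower bound on genus}

The \emph{Euler genus} of a compact connected surface $F$ is $2-\chi(F)-|\partial F|$. It is the rank of the mod 2 intersection form, so it is at least the sum of the Euler genera of any disjoint subsurfaces.

\begin{proof}[Proof of Theorem~\ref{T:model}(a)]
The 2-bridge knot with subtractive continued fraction $[3,3,3]_-=8/21$ has seven crossings. By \cite[Theorem 1.3]{CKLSV}, the formula for the unoriented genus of a 2-bridge link, each of its spanning surfaces has $\beta_1\ge3$. Let $\tau$ be a rational tangle of size seven whose closure is an alternating diagram of this knot.

Suppose that a Kauffman state of $\tau$ has $z$ closed circles, in addition to its two arcs. The corresponding state surface of the closure has $\beta_1\le7-z$, so $z\le4$. In any diagram containing $\tau$, the $z$ disks, collars of the two arcs, and seven crossing bands form a connected subsurface of the state surface. It has Euler characteristic $z-5$ and at most two boundary components. Its Euler genus is therefore at least $5-z\ge1$.

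Different copies of $\tau$ give disjoint subsurfaces. Seifert's algorithm produces a state surface that realizes $g(L)$, so $2g(L)$ is at least the number of $v$ with $X_v=\tau$. By \eqref{E:LLN}, we may take $\kappa=\nu(\tau)/(3\mu)$.
\end{proof}

\section{From unoriented to oriented links}\label{S:orient}

The tangle $X_v$ pairs the four darts at $v$. These pairings divide the edges of $H$ into closed trails, which we call \emph{strands}. Every component of the link either follows a strand or lies inside one tangle. In $\cH$ a strand might be infinite. We do not decide whether this happens, but we show that infinite strands would behave as though they were oriented independently.

We first add some randomness to the labels. There are four flype classes of tangles of size three, none with a closed component. Two of them pair opposite legs, and the other two realize the remaining pairings. \emph{Mark} $v$ with probability $1/2$ if $X_v$ is of the first kind, and always if it is of the second kind. Leave all other vertices unmarked. Then a marked vertex has size three, and its three pairings are equally likely.

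The \emph{label} of $v$ consists of $X_v$, the orientations of its closed components, and the mark. The \emph{state} of $v$ records only the pairing and whether $v$ is marked. All six states have positive probability.

\subsection{The two ends of an infinite strand}

The \emph{half-strand} from a dart is the walk that leaves along that dart and follows the pairings. Call two edges \emph{near} if they border faces at distance at most four in the dual graph.

\begin{lemma}\label{L:near}
Almost surely, for every infinite half-strand $\sigma$ of $\cH$ with no repeated edge and every infinite trail $\gamma$ in $\cH$, infinitely many edges of $\gamma$ are near edges of $\sigma$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{P:limit}(b) to realize $\cH$ inside $\cG$, on an event of positive probability. This decoration is independent of the states. Each face of $\cH$ gives a face of $\cG$. Dual distances between these faces are unchanged, since crossing a tangle between opposite corners takes at least two steps.

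Fix a finite route from the root to the first dart of $\sigma$; there are countably many choices. We explore $\cG$ while walking in $\cH$ along this route and then along $\sigma$. Before each step, let $a$ be the face to the left of the current edge. Peel edges bordering $a$ until its whole boundary is revealed, and then do the same for the faces at dual distance one, two, and three from $a$. This takes finitely many steps.

Each tangle adjacent to $a$ is enclosed by a dual cycle of length four through $a$. Each insertion on one of its legs is enclosed by a dual cycle of length two within distance two of $a$. All dual cycles of these two kinds have now been revealed, with their contents. By Lemma~\ref{L:recognize}, the outermost ones identify the next vertex of $\cH$ and its four edges. If that vertex is new, draw its state independently, and continue.

If these instructions ever fail to apply, or if the strand closes up, continue peeling in any fixed way. This defines a peeling exploration of the unconditioned $\cG$, so Theorem~\ref{T:peel} applies.

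Suppose that $\sigma$ does not close up, and lift $\gamma$ to a walk in $\cG$ that tends to infinity. At any time some tail of this walk is unexplored. That tail cannot meet a finite region enclosed by the explored part. So the first of its vertices to be revealed is an end of a peeled edge. Hence infinitely many vertices of the lift touch a face within dual distance three of a face bordering $\sigma$.

Each such vertex lies in a tangle or insertion on $\gamma$, and the dual path to it meets a face of $\cH$ adjacent to that tangle or insertion. At most one more step reaches a face bordering $\gamma$.
\end{proof}

Fix a ball $B$ about the root. A \emph{switch} is a marked vertex outside $B$. To form the \emph{erasure} of a trail, follow the trail, and on reaching a switch through which it passes again later, skip to that second passage. Two edge-disjoint trails $\sigma_1,\sigma_2$ are \emph{in contact} if $\sigma_2$ and the erasure of $\sigma_1$ pass through a common switch.

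The next lemma upgrades nearness to contact by counting local modifications, in the spirit of Kesten's pattern theorem \cite{Ke}.

\begin{lemma}\label{L:contact}
Almost surely, if the half-strands $\sigma_1,\sigma_2$ from two legs of a ball $B$ about the root of $\cH$ are infinite edge-disjoint trails, then they are in contact.
\end{lemma}

\begin{proof}
We may fix $B$, its states, and the two legs. Let $H$ be a uniform rooted shaded polyhedron with $m$ vertices and independent states. It converges in law to $\cH$, by Proposition~\ref{P:limit}(a) and Theorem~\ref{T:Tutte}(c).

Fix $J$ and $T_0\le T$. Truncate $\sigma_1$ and $\sigma_2$ after $T$ edges. Let $\gamma$ be the part of the erasure of the truncated $\sigma_1$ that lies in its first $T_0$ edges. Let $E$ be the event that:
\begin{itemize}
\item the ball at the root is $B$, and the $2T$ edges are distinct;
\item $\gamma$ and $\sigma_2$ pass through no common switch;
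\item there are at least $J$ near pairs of non-final edges $e\in\gamma$ and $e'\in\sigma_2$, each joined by a shortest dual path such that $e$, $e'$, and the edges crossed have no end in $B$.
\end{itemize}
We show that $\PP(E)\le C/J$, with $C$ independent of $m$, $J$, $T_0$, and $T$.

Take one of these pairs. Push a finger of $e'$ along the dual path until its tip touches $e$ at a new vertex $x$. Give the new vertices the pairings that follow the old edges, and mark only $x$ among them. The resulting shadow $H'$ has at most nine new vertices, and the edges of $H$ have become edge-disjoint paths in it.

Consequently, $\partial A$ in $H'$ is at least the boundary in $H$ of the old vertices of $A$. Also, a nonempty set of new vertices meets at least two of the paths, so it has $\partial A\ge4$. Thus $H'$ is prime, and if $\partial A=4$, then $A$ or its complement contains at most one old vertex.

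By \eqref{E:sub}, the maximal sets with $\partial A=4$ and at most one old vertex are disjoint. Contracting them gives a polyhedron $H''$ that still contains $B$. Give each contracted vertex the pairing induced by the strands, and mark it if its set contained a marked vertex. Let $x''$ be the image of $x$.

If the set containing $x$ contains an old vertex $u$, then both arcs through that set pass through $u$, because $H$ has no loops. So $u$ is an end of both $e$ and $e'$, and was unmarked. In every case $x''$ is the only new switch, and each of the two trails passes through it once. Cut the trails in $H''$ so that they make the same passages through old vertices as before. Then the same loops are erased, and $x''$ is the unique switch common to the new $\gamma$ and $\sigma_2$.

The lengths of these trails differ from $T_0$ and $T$ by bounded amounts. So $H''$ and its states determine $x''$ up to boundedly many choices. All changes occurred within a bounded distance of $x''$. Hence each outcome arises from boundedly many choices of $H$, its states, and the pair $(e,e')$.

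Finally, $H''$ has between $m$ and $m+9$ vertices, and boundedly many states were changed or added. By Theorem~\ref{T:Tutte}(c), its probability among polyhedra of its own size is at least a constant times that of $H$. Summing over all choices gives $J\,\PP(E)\le C$.

The event $E$ is open in the local topology, so the same bound holds in $\cH$. Suppose that the infinite trails $\sigma_1,\sigma_2$ are not in contact. Apply Lemma~\ref{L:near} to $\sigma_2$ and the erasure of $\sigma_1$. Since faces are finite, only finitely many near pairs are excluded by the condition involving $B$. For fixed $T_0$, the trail $\gamma$ stabilizes as $T\to\infty$. Thus $E$ occurs for all large $T_0$ and then all large $T$. By Fatou's lemma this situation has probability at most $C/J$, and $J$ is arbitrary.
\end{proof}

\subsection{Reversing a strand}

Consider a finite directed graph with sources $s_1,s_2$ and sinks $u_1,u_2$, each of degree one, in which every other vertex has two incoming and two outgoing edges. A \emph{routing} is a partition of the edges into directed trails $\sigma_1$ from $s_1$ and $\sigma_2$ from $s_2$, each ending at a sink. Regard every vertex of degree four as a switch.

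The following lemma is an analogue of Fomin's identity \cite{Fo}. Its proof uses the last-exit bijection of van Aardenne-Ehrenfest and de Bruijn \cite{AEB}.

\begin{lemma}\label{L:routing}
If routings exist, then a uniform routing satisfies
\[
\big|\PP(\sigma_1\text{ ends at }u_1)-\PP(\sigma_1\text{ ends at }u_2)\big|\le\PP(\sigma_1,\sigma_2\text{ are not in contact}).
\]
\end{lemma}

\begin{proof}
Traverse $\sigma_1$ and then $\sigma_2$, and record the last edge by which each vertex is left. These edges form a spanning forest directed toward the sinks.

Conversely, given such a forest, walk from $s_1$ and then from $s_2$ along unused edges, taking a forest edge only when no other is available. The two walks end at different sinks. If some edge is unused, then some forest edge is unused. Its head then has an unused forest edge too, and continuing leads to an unused edge into a sink, a contradiction. So routings correspond bijectively to forests.

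Let $h(s)$ be the fraction of forests in which $s$ is joined to $u_1$. The forest path from $s_2$ stays on $\sigma_2$, so $h(s_2)$ is the probability that $\sigma_2$ ends at $u_1$, that is, that $\sigma_1$ ends at $u_2$. Traversing the trails in the other order shows that $h(s_1)$ is the probability that $\sigma_1$ ends at $u_1$.

Now $|h(s_1)-h(s_2)|$ is at most the fraction of forests that join $s_1$ and $s_2$ to different sinks. Under the first bijection, the forest path from $s_1$ follows the erasure of $\sigma_1$ until it meets $\sigma_2$, and then stays on $\sigma_2$. So the sinks differ only if the trails are not in contact.
\end{proof}

\begin{prop}\label{P:orient}
Orient the strands of $H$, and all strands of $\cH$, by independent fair coins. Along an admissible sequence, $\av F_H\to\EE F(\cH)$ in probability for every local function $F$ of the shaded, labeled, oriented shadow.
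\end{prop}

\begin{proof}
Write $o(d)=\pm1$ according as the dart $d$ points along or against the orientation. Expanding in these signs, we may assume that
\[
F=\varphi\prod_{d'\in I}o(d').
\]
Here $\varphi$ is a local function that ignores the orientations of strands, $|\varphi|\le1$, and $I$ is a set of darts in a fixed underlying ball outside of which type $\varphi$ vanishes.

Let $B$ be the $r$-ball at a dart $d$, with $r$ large. The strands divide $B$ into closed strands and arcs between legs. Call such a part \emph{odd} if it contains an odd number of darts of $I$. Write $F=F_0+F_1$, where $F_0$ is supported on balls with no odd part and $F_1$ on the others.

The function $F_0$ does not depend on the orientations of strands, so \eqref{E:LLN} applies to it. In $\cH$, the parts of $B$ divide $I$ just as the strands do once $r$ is large. If some strand contains an odd number of darts of $I$, then $F$ has conditional mean zero. Hence $\EE F_0(\cH)\to\EE F(\cH)$ as $r\to\infty$. It remains to prove that
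\begin{equation}\label{E:odd}
\lim_{r\to\infty}\ \limsup_{m\to\infty}\ \EE\av{F_1}_H^2=0.
\end{equation}

Fix $R>r$. For each $d$ we partition the outcomes, meaning labels and orientations, into classes. If $B$ has no odd part, the class is a single outcome and $F_1(d)=0$. Otherwise choose an odd part $\alpha$ by a fixed rule depending only on $B$ and its states. If $\alpha$ is an arc, continue its two ends to trails $\sigma_1,\sigma_2$, stopping each when it first reaches distance $R$ from $d$ or meets a dart of $I$. There are three cases.

\emph{Case 1: $\alpha$ is closed.} The class consists of the two orientations of $\alpha$, with everything else fixed. The mean of $F_1(d)$ on it is zero.

\emph{Case 2: one of the trails meets $I$.} The class is a single outcome.

\emph{Case 3: both trails reach distance $R$ without meeting $I$.} They are then edge-disjoint. Direct them away from $\alpha$, and let $V_0$ be the set of switches through which they pass twice in total. Fix the following data:
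\begin{itemize}
\item the set of directed edges of the trails, the set $V_0$, and all labels outside $V_0$;
\item the orientation $o$ on the two final edges and on all edges outside $\alpha\cup\sigma_1\cup\sigma_2$.
\end{itemize}
The class consists of all outcomes with these data.

Suppressing the passages through vertices outside $V_0$ gives a graph as in Lemma~\ref{L:routing}, and the possible pairings on $V_0$ are exactly its routings. All routings give the same total size $c$. They also give the same number of strands, since the two final edges remain joined through $\alpha$. Each determines a unique extension of $o$. The pairings at a marked vertex are equally likely, so the routing is uniform on the class.

The orientation of $\alpha$ is determined by which final edge $\sigma_1$ reaches, and it is opposite in the two cases. Since $\alpha$ is odd, so is the sign of $F_1(d)$. By Lemma~\ref{L:routing}, the mean of $F_1(d)$ on the class is at most, in absolute value, the conditional probability of no contact.

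In every case, $F_1(d')$ is constant on each class if $d'$ has distance more than $R+r+1$ from $d$. Only $O(m)$ pairs of darts are closer than this. Expanding the square and applying \eqref{E:LLN} gives
\[
\limsup_{m\to\infty}\EE\av{F_1}_H^2\le\PP_{\cH}(\text{Case 2})+\PP_{\cH}(\text{Case 3 without contact}).
\]
A contact between infinite trails is also a contact between all sufficiently long initial segments. So the last term tends to zero as $R\to\infty$, by Lemma~\ref{L:contact}.

Finally, almost surely in $\cH$, for large $r$ every finite strand meeting $I$ lies in $B$, and every infinite strand has all its darts of $I$ on one arc of $B$. Then Case 2 occurs for no $R$. Its probability therefore tends to zero as $r\to\infty$, uniformly in $R$. This proves \eqref{E:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:model}(b)]
Let $D$ be the oriented diagram $H[X]$, and let $f$ be a local function of oriented diagrams. Fix $K$. For a dart of $H$ at $v$, let $F$ be the sum of $f$ over the darts of $X_v$ if $|X_v|\le K$, and zero otherwise. Distances in $D$ are at least those in $H$, so $F$ is a local function to which Proposition~\ref{P:orient} applies. The same holds for the function $F^*$ defined using $D^*$.

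Passing from $D$ to $D^*$ exchanges the colors, reverses the strands, and reverses the closed components inside the tangles. By Proposition~\ref{P:limit}(c), this preserves the law of the labeled, oriented $\cH$. Thus $\av F_H-\av{F^*}_H\to0$ in probability.

By \eqref{E:LLN} and $c/m\to\mu$, the fraction of crossings lying in tangles of size at most $K$ tends to $\mu^{-1}\EE[\,|X|;\,|X|\le K]$, which tends to one as $K\to\infty$. Hence $\av f_D-\av f_{D^*}\to0$ in probability.

Local functions of diagrams are spanned by countably many indicators of balls. So every subsequence has a further subsequence along which the hypothesis of Theorem~\ref{T:cancel} holds almost surely. It follows that $g_4(L)/c\to0$ in probability.
\end{proof}

This completes the proof of Theorem~\ref{T:model}, and hence of Theorem~\ref{T:main}.

\end{document}
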